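\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\DeclareMathOperator{\AHI}{AHI}
\DeclareMathOperator{\AKh}{AKh}
\DeclareMathOperator{\SHI}{SHI}
\DeclareMathOperator{\THI}{THI}

\title{Annular instanton homology, fractional Dehn twists, and cables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

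\begin{abstract}
Suppose $\beta$ is an $n$-braid. We bound the dimension of the next-to-top grading of the annular instanton homology of its closure from below by the fractional Dehn twist coefficient of $\beta$. This answers a question of Binns and Hubbard. The bound is linear and its slope is optimal. The middle grading behaves differently. We prove a graded formula for $2$-cables, and deduce that the blackboard $2$-cable of any braided knot, with one half twist added, has dimension at most $4$ in grading zero. In particular, annular instanton homology is not unimodal, and the $\sltwo$-action on annular Khovanov homology has no instanton counterpart.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Annular Khovanov homology $\AKh(L)$, for a link $L$ in a solid torus, was defined by Asaeda--Przytycki--Sikora \cite{APS} and developed by Roberts \cite{Rob}. It has an extra grading $\AKh(L,i)$, called the \emph{annular grading}. Grigsby--Licata--Wehrli \cite{GLW} showed that over $\C$ this is the weight grading of an $\sltwo$-action. Its gauge-theoretic analogue was introduced by Xie \cite{Xie}, using the singular instanton homology of Kronheimer--Mrowka \cite{KM11}.

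The construction is as follows. Write $S^2=D_1\cup D_2$ and place $L$ in $S^1\times D_1$. Let $\cK_2=p\cup q$ be two product circles in $S^1\times D_2$, and let $u$ be an arc joining them in a slice. The \emph{annular instanton homology} of $L$ is
\[
\AHI(L)=I(S^1\times S^2,L\cup\cK_2,u),
\]
with coefficients in $\C$. The summand $\AHI(L,i)$ is the generalized $i$-eigenspace of the operator $\mu(\Sigma)$, where $\Sigma=\pt\times S^2$. For the mirror $\overline L$, Xie constructed a spectral sequence
\begin{equation}\label{eq: ss}
\AKh(\overline L,i;\C)\Longrightarrow \AHI(L,i).
\end{equation}

The top nonzero grading is well understood. Xie--Zhang \cite{XZ} showed that it detects a generalized Thurston norm. For the closure $\widehat\beta$ of a braid $\beta\in B_n$, it is $\AHI(\widehat\beta,n)\cong\C$. Much less is known about the lower gradings, for which \eqref{eq: ss} gives only upper bounds.

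The \emph{fractional Dehn twist coefficient} $c(\beta)$ measures the twisting of $\beta$ at the boundary of the disk \cite{Mal}. It satisfies $c(\beta^{-1})=-c(\beta)$ and $c(\beta\Delta^2)=c(\beta)+1$, where $\Delta^2$ is the full twist. Hedden--Mark \cite{HM} bounded the corresponding coefficient of an open book by Heegaard Floer homology. Recently, Binns--Hubbard \cite{BH} proved rank bounds for link Floer homology and annular Khovanov homology in terms of this coefficient, deducing the latter by way of link Floer homology. They asked whether the Khovanov bound has a proof through instantons. More precisely, they asked whether the rank of the next-to-top grading $\AHI(\widehat\beta,n-2)$ is bounded below by a function of $c(\beta)$. Our first theorem answers this question.

\begin{theorem}\label{thm: fdtc}
Suppose $\beta\in B_n$ with $n\ge3$. Let $f(\beta)$ be the number of fixed points of the permutation of $\beta$, and let $r=\lceil|c(\beta)|\rceil-1$. Then
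\[
\dim\AHI(\widehat\beta,n-2)\ \ge\ \max\{r,\ 2r-f(\beta)\}.
\]
In particular, the dimension is at least $2\lceil|c(\beta)|\rceil-2$ when $\widehat\beta$ is a knot. Moreover, replacing $\beta$ by $\beta\Delta^{\pm2}$ changes the dimension by at most $2$, so the slope $2$ is optimal.
\end{theorem}

By \eqref{eq: ss} and the universal coefficient theorem, the same lower bound holds for $\AKh(\widehat\beta,n-2)$ over every field. For $n=2$, Corollary \ref{cor: 2-braids} gives the lower bound $2|c(\beta)|-4$.

\begin{remark}
An isomorphism between sutured instanton and sutured Heegaard Floer homology has recently been announced \cite{Iso}. We do not use it. To transfer the link Floer bounds of \cite{BH} to $\AHI$, one would also need a graded comparison of $\AHI(L)$ with the sutured homology of the exterior of $L$ and its axis. The usual comparison \cite[\S5]{KM11} cuts along the boundary of a neighborhood of each component, and it does not carry the class of $\Sigma$ when a component has nonzero winding number.
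\end{remark}

For $2$-cables we do obtain a graded comparison, with longitudinal sutures. Suppose $K\subset S^1\times D_1\subset S^3$ is a knot. Let $A$ be the axis, and let $N$ be the exterior of $A\cup K$. Let $D\subset N$ be a meridian disk of the solid torus, punctured by $K$. For $\ell\in\Z$, the suture $\Ga_\ell$ consists of two meridians of $A$ and two curves of slope $\ell$ on $\partial N(K)$. We write $K_{2,s}$ for the $2$-cable with $s$ half twists relative to the Seifert framing, and $\SHI(N,\Ga_\ell,D,i)$ for the summand of sutured instanton homology on which the operator associated to $D$ has eigenvalue $i$.

\begin{theorem}\label{thm: cabling}
For all $s,\ell\in\Z$ and $i\ne0$, we have $\AHI(K_{2,s},i)\cong\SHI(N,\Ga_\ell,D,i)$. Moreover,
\[
\big|\dim\AHI(K_{2,2\ell\pm1},0)-\dim\SHI(N,\Ga_\ell,D,0)\big|\le2.
\]
\end{theorem}

In contrast with Theorem \ref{thm: fdtc}, grading zero can stay bounded however complicated the braid is.

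\begin{theorem}\label{thm: middle}
Suppose the closure $K$ of $\beta\in B_m$ is a knot. Let $e$ be the exponent sum of $\beta$, and let $L=K_{2,2e\pm1}$. Then
\[
\dim\AHI(L,0)\le4.
\]
If $\beta=\si_1^k\si_2\cdots\si_{m-1}$ with $m\ge2$ and $k\ge3$ odd, then $\dim\AHI(L,i)\ge k-3$ for every even $i$ with $0<|i|<2m$.
\end{theorem}

We call $\AHI(L)$ \emph{unimodal} if $\dim\AHI(L,i)\ge\dim\AHI(L,i+2)$ for all $i\ge0$. The $\sltwo$-action forces the corresponding inequalities for $\AKh$ \cite{GLW}.

\begin{corollary}\label{cor: unimodal}
The annular instanton homology of a closed $n$-braid is unimodal if $n\le3$. For $n=4$ and for every $n\ge6$, there is a closed $n$-braid for which it is not. For these braids, $\AHI$ has no $\sltwo$-action whose weight grading is the annular grading, and the differentials in \eqref{eq: ss} are not all $\sltwo$-equivariant.
\end{corollary}

\begin{remark}
We have not found the unimodality question stated in print. We do not know the answer for $n=5$. We also do not know whether the term $f(\beta)$ in Theorem \ref{thm: fdtc} can be dropped.
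\end{remark}

\section{Sketch of the arguments}

\subsection{Full twists}
Floer's surgery triangle gives maps
\[
\varphi:\AHI(\widehat\beta,n-2)\to\AHI(\widehat{\beta\Delta^2},n-2)
\]
whose third terms have dimension at most $2$. We prove two facts about these maps. First, a class killed by a power of $\varphi$ lies in the image of $\varphi$, so a newly created class survives all further twists. Second, a new class is created whenever $\beta$ is $\si_1$-positive. Hence each full twist performed while the coefficient is positive contributes one dimension. The new classes have the same parity, and the Euler characteristic supplies the factor $2$.

Counting classes created by boundary twists follows the strategy of Hedden--Mark \cite{HM}. Combining the Dehornoy order with maps that add positive crossings is modelled on the work of Baldwin--Grigsby \cite{BG} on Plamenevskaya's invariant \cite{Pla}.

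\subsection{Cables}
An arc joining the two strands of a connected $2$-cable does not change the underlying bundle. After one crossing is resolved, the arc joins two different components. The excision argument of Kronheimer--Mrowka \cite[\S5]{KM11}, in the form used by Xie \cite{Xie} for $\cK_2$, then replaces these components by a pair of sutures.

On the sutured side, a Seifert surface of $K$ gives a second grading. We use the two bypass triangles between consecutive slopes, as in \cite{EVZ,Li}. In the middle $D$-grading, their third terms have dimension at most $2$ and lie in known Seifert gradings. This forces the middle group to be small at the blackboard slope.

\subsection{Organization}
In \S\ref{sec: singular}, we collect facts about singular instanton homology. In \S\ref{sec: cables}, we prove Theorems \ref{thm: cabling} and \ref{thm: middle} and Corollary \ref{cor: unimodal}. In \S\ref{sec: twists}, we prove Theorem \ref{thm: fdtc} in three steps.

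\section{Singular instanton homology}\label{sec: singular}

\subsection{Review of the constructions}
Let $(Y,\cL,\omega)$ be an admissible triple in the sense of \cite{KM11}. Here $\cL$ is a link in a closed oriented $3$-manifold $Y$, and $\omega$ is a $1$-manifold with boundary on $\cL$. We write $\mu$ for the orbifold $\mu$-map, normalized as in \cite{Xie,LXZ}. All eigenspaces are generalized eigenspaces. The group $I^{(2)}$ is the $2$-eigenspace of $\mu(\pt)$, for a point in each component of $Y$. When a class $\Sigma$ is understood, $I(Y,\cL,\omega)[i]$ is the $i$-eigenspace of $\mu(\Sigma)$. Let $\cK_m\subset S^1\times S^2$ be $m$ product circles.

We use the following results. Accounts of most of them can be found in \cite[\S2]{LXZ} and \cite[\S3--4]{Xie}.

\begin{enumerate}[label=(I\arabic*),leftmargin=*]
\item\label{I1} The operators $\mu(S)$ of surfaces commute and depend linearly on $[S]\in H_2(Y)$. Cobordism maps are homogeneous for the relative $\Z/2$-gradings and intertwine the operators of homologous classes. The maps of cobordisms supported in disjoint regions commute up to sign.

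\item\label{I2} The group, with its $\mu$-operators, depends only on the class of $\omega$ in $H_1(Y,\cL;\Z/2)$, since this class determines the orbifold bundle.

\item\label{I3} Suppose a ball disjoint from $\omega$ meets $\cL$ in two parallel strands. Let $\cL^+$ be obtained by inserting a positive half twist, and $\cL^e$ by inserting a cap and a cup. The saddle cobordisms induce an exact triangle \cite[\S6]{KM11}
\[
I(Y,\cL,\omega)\to I(Y,\cL^+,\omega)\to I(Y,\cL^e,\omega)\to I(Y,\cL,\omega).
\]

\item\label{I4} For a framed knot $C$ disjoint from $\cL\cup\omega$, the surgery cobordisms induce Floer's exact triangle \cite{Flo,Sca}
\[
I(Y,\cL,\omega\cup C)\to I(Y_{-1}(C),\cL,\omega)\to I(Y_0(C),\cL,\omega)\to I(Y,\cL,\omega\cup C).
\]
Its proof takes place near $C$ and is unaffected by $\cL$; compare \cite[\S4]{LY24}.

\item\label{I5} Suppose $S_1,S_2$ are disjoint tori, disjoint from $\cL$, each meeting $\omega$ once. Cutting along them and regluing crosswise gives a cobordism that induces an isomorphism on $I^{(2)}$. If the tori are separating and lie in different components, it is an isomorphism on $I$. If instead $S_1,S_2$ are spheres disjoint from $\omega$, each meeting $\cL$ in the same odd number $m\ge3$ of points, it is an isomorphism on the eigenspaces where $\mu(S_j)=m-2$. See \cite[Theorem 7.7]{KM10}, \cite[Theorem 5.6]{KM11} and \cite{Str,XZ,LXZ}. If the gluing matches the intersections of a surface with $S_1$ and $S_2$, then that surface is homologous in the cobordism to the reglued surface.

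\item\label{I6} Suppose a sphere $S$ meets $\cL$ in $m$ points. If $m=1$, there are no flat connections and $I=0$. If $m\ge3$ is odd, then $I=I^{(2)}$ and the eigenvalues of $\mu(S)$ lie in $\{2-m,4-m,\dots,m-2\}$. For such $m$, the space $I(S^1\times S^2,\cK_m,\omega)[m-2]$ is $\C$ whenever $\omega$ consists of arcs in a slice \cite{Str,XZ}.

\item\label{I7} The triple $(S^1\times S^2,\cK_2,u)$ has a single flat connection, which is nondegenerate. So its homology is $\C$, with $\mu(\Sigma)=0$. The homology of $(S^1\times S^2,\cK_3,u)$ is $\C^2$, with eigenvalues $\pm1$.

\item\label{I8} The graded space $\AHI$ is multiplicative under split unions and is dualized by mirroring. Its dimensions are symmetric under $i\mapsto-i$. An unknot $U$ in a ball gives $\C^2$ in grading $0$. The core of the solid torus gives $\C$ in each of the gradings $\pm1$. In both cases, all classes have the same parity.

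\item\label{I9} For a tangle $\tau\subset I\times D_1$ with $m$ endpoints on each end, set $\THI(\tau)=\AHI(\widehat\tau,m)$. If every component of $\tau$ joins the two ends, then $\THI(\tau)\cong\C$ if and only if $\tau$ is a braid \cite{Str,Xie}.
\end{enumerate}

Every skein and surgery triangle below is supported away from a representative of $\Sigma$. By \ref{I1}, it splits as a direct sum of exact triangles of eigenspaces.

\subsection{Two consequences}
Suppose a component $p$ of $\cL$ contains exactly one endpoint of $\omega$. Apply \ref{I5} to $\partial N(p)$ and to the corresponding torus around a strand of $(S^1\times S^2,\cK_3,u)$ touched by $u$, matching meridians. This splits off a copy of $(S^1\times S^2,\cK_2,u)$ and replaces $p$ by two parallel copies, one of which is touched by $\omega$. We call this operation \emph{doubling $p$}. By \ref{I7}, it tensors the homology with $\C^2$. If a surface $S$ meets $p$ once, each eigenvalue $\lambda$ of $\mu(S)$ is replaced by the pair $\lambda\pm1$.

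\begin{lemma}\label{lem: sphere}
With $p$ as above, suppose a sphere $S$ meets $\cL$ in $m\ge2$ points, exactly one of which lies on $p$. Then $I=I^{(2)}$, and the eigenvalues of $\mu(S)$ lie in $\{2-m,4-m,\dots,m-2\}$.
\end{lemma}
\begin{proof}
For odd $m$, this is \ref{I6}. For even $m$, double $p$ and apply \ref{I6}. The excision cobordism also intertwines the point operators.
\end{proof}

In particular, $\AHI(L,i)=0$ if a meridian disk meets $L$ in fewer than $|i|$ points.

\begin{lemma}\label{lem: euler}
For $\beta\in B_n$ with $n\ge3$, the Euler characteristic of $\AHI(\widehat\beta,n-2)$ is $\pm f(\beta)$.
\end{lemma}
\begin{proof}
The cube complex that defines \eqref{eq: ss} has a relative $\Z/2$-grading for which the differential is odd \cite{KM11,Xie}. By \ref{I8}, the homology of each resolution lies in one parity. The edge maps are nonzero, so this parity alternates along edges.

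Hence the graded Euler characteristic of $\AHI(\widehat\beta)$ is, up to sign, the alternating sum over resolutions in which a trivial circle has weight $2$ and an essential circle has weight $z+z^{-1}$. This sum is the trace on $(\C^2)^{\otimes n}$ of $\mathrm{diag}(z,z^{-1})^{\otimes n}$ composed with the permutation of $\beta$. Indeed, the identity minus the cap-cup operator acts as the transposition. The trace is $\prod(z^w+z^{-w})$, where $w$ runs over the cycle lengths. Its coefficient of $z^{n-2}$ is $f(\beta)$.
\end{proof}

\section{Sutured instanton homology and cables}\label{sec: cables}

\subsection{Review of the constructions}
The group $\SHI(M,\gamma)$ is the $(2,2g(R)-2)$-eigenspace of $(\mu(\pt),\mu(R))$ on the instanton homology of a marked closure $(Y,R,\omega)$ \cite{KM10,BS15}. In this paper, $\partial M$ always consists of tori, each carrying two parallel sutures. We use the following results.

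\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item\label{S1} An admissible surface $S$ extends, through arcs in the auxiliary surface, to a closed surface $\overline S$ in a suitable closure. The eigenspaces of $\mu(\overline S)$ define a grading that is independent of the choices \cite{Li,GL}. The relative grading depends only on $[S]\in H_2(M,\partial M)$, and several surfaces give a multi-grading; see \cite[Proposition 4.7]{TY}. For torsion-free $H_1(M)$, we obtain a relative $H_1(M)$-grading in which $g\in H_1(M)$ shifts the eigenvalue by $2S\cdot g$.

\item\label{S2} The eigenvalues have absolute value at most $\frac12|\partial S\cap\gamma|-\chi(S)$. If decomposing along $S$ gives a product, then the eigenspace for this extreme value is $\C$. See \cite{KM10} and \cite[Proposition 4.7]{TY}.

\item\label{S3} The dimensions of the $H_1(M)$-graded pieces are invariant under a reflection $g\mapsto g_0g^{-1}$. Indeed, multiplying homological degree $d$ by $(\sqrt{-1})^d$ negates the operators of all surfaces, including $R$. It therefore identifies $\SHI(M,\gamma)$ with $\SHI(M,-\gamma)$ and inverts the grading, and $-\gamma$ is isotopic to $\gamma$.

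\item\label{S4} Three slopes on a boundary torus that pairwise intersect once give a bypass exact triangle \cite{BS22,Li}. After translating the three $H_1(M)$-gradings, the triangle respects them. To see this, move the grading surfaces off the bypass arc and apply \cite[Theorem 1.4]{TY} with one arc.

\item\label{S5} If $b_1(M)\ge2$, the graded Euler characteristic is $\Delta(M)\prod_j(1-[\gamma_j])$ up to a unit. Here $\Delta(M)$ is the Alexander polynomial, and $\gamma_j$ is a suture on the $j$-th torus. For the exterior of a knot in $S^3$ with meridian $x$, it is $\Delta(M)(1-[\gamma_1])/(1-x)$ \cite[Theorems 1.4 and 1.6]{LY23}.

\item\label{S6} If $M$ is the exterior of a knot in $S^3$, then removing a further knot from $M$ and adding two meridional sutures multiplies $\dim\SHI$ by at least $2$. This is \cite[Proposition 3.14]{LY22} combined with the connected sum formula; see \cite[\S1]{LXZ2}.
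\end{enumerate}

\subsection{The cabling formula}
Let $v$ be a short arc joining the two strands of $K_{2,s}$, away from the twist region.

\begin{proposition}\label{prop: closure}
For all $\ell$ and $i$, we have
\[
I(S^1\times S^2,K_{2,2\ell}\cup\cK_2,u\cup v)[i]\cong\SHI(N,\Ga_\ell,D,i).
\]
\end{proposition}
\begin{proof}
The triple is $N\cup V_A\cup V_K$. Each $V$ is a copy of $S^1\times D^2$ containing two product circles and an arc joining them. The $S^1$ factor is glued to the slope of the sutures. The sphere $\Sigma$ is $D$ with its boundary circles capped by meridian disks of $V_A$ and $V_K$. If $D$ has $w$ punctures, then each of its $w+1$ boundary circles meets the sutures twice. So $\frac12|\partial D\cap\Ga_\ell|-\chi(D)=2w$ is even, and $D$ is admissible.

We first remove the singular locus. In each $V$, apply \ref{I5} to the tori around the two circles, preserving the product structure. This splits off a copy of $(S^1\times S^2,\cK_2,u)$ and replaces $V$ by $S^1\times F$, where $F$ is a once-punctured torus. Let $a\subset F$ be the image of the meridians of the two circles. The arc becomes a closed curve in $F$ meeting $a$ once. By \ref{I2}, we may replace it by $a\cup b$ for a suitable curve $b\subset F$ meeting $a$ once. Let
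\[
Y_1=N\cup(S^1\times F_A)\cup(S^1\times F_K),
\]
let $\omega_1$ be the union of the two copies of $a\cup b$, and let $\overline D_1$ be $D$ capped by parallel copies of $F_A$ and $F_K$. By Lemma \ref{lem: sphere} and \ref{I7}, the homology of the original triple is $I^{(2)}(Y_1,\omega_1)$, and $\mu(\Sigma)$ corresponds to $\mu(\overline D_1)$.

Cutting $F$ along $a$ gives a collar of $\partial F$ with a band attached. Thus $Y_1$ is a closure of $(N,\Ga_\ell)$ with two annuli as auxiliary surface, and with the two tori $S^1\times a_A$ and $S^1\times a_K$ as distinguished surface. The curves $b$ run in the gluing direction. It remains to make the auxiliary surface connected.

Let $G$ be a closed surface of large genus $g$. Choose disjoint curves $c_A,c_K\subset G$ with connected complement, and a curve $\eta$ meeting each of them once. Equip $S^1\times G$ with $\omega_G=(S^1\times\pt)\cup\eta$. For $\bullet=A,K$, apply \ref{I5} to the tori
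\[
S^1\times b_\bullet\subset Y_1\qquad\text{and}\qquad S^1\times c_\bullet\subset S^1\times G,
\]
sending the first $S^1$ factor to $c_\bullet$ and sending $b_\bullet$ to the second $S^1$ factor.

The result $Y_2$ is a closure of $(N,\Ga_\ell)$ whose auxiliary surface is $G$ cut along $c_A\cup c_K$. Its distinguished surface $R$ is connected, has genus $g$, and is glued from $G$ and the two tori $S^1\times a_\bullet$. Its bundle set consists of a nonseparating curve in $R$ and three parallel circles dual to $R$. Two of these circles cancel by \ref{I2}. So $Y_2$ is a marked closure.

The surface $\overline D_1$ meets $S^1\times b_A$ in one copy of $b_A$, and it meets $S^1\times b_K$ in $w$ copies of $b_K$. Choose disjoint, homologically independent curves $z_0,\dots,z_w\subset G$, each meeting $c_A\cup c_K$ once. We require that $z_0$ meets $c_A$, that the others meet $c_K$, and that the tori $S^1\times z_j$ match these copies with orientations. Under the excisions, $\overline D_1$ and these tori become a surface $\overline D_2$. It is an extension of $D$ as in \ref{S1}, with the arcs given by the curves $z_j$.

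The $(2,2g-2)$-eigenspace of $I(S^1\times G,\omega_G)$ is $\C$, and the operators $\mu(S^1\times z_j)$ vanish on it \cite[Propositions 7.5 and 7.8]{KM10}. The operators $\mu(S^1\times a_\bullet)$ are nilpotent on $I^{(2)}(Y_1,\omega_1)$ by \cite[Corollary 7.2]{KM10}. Hence excision identifies $I^{(2)}(Y_1,\omega_1)$ with the $(2,2g-2)$-eigenspace for $Y_2$, and it takes $\mu(\overline D_1)$ to $\mu(\overline D_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: cabling}]
Apply \ref{I3} in the twist region, with bundle set $u$ or $u\cup v$. The three links are $K_{2,s}$, $K_{2,s+1}$ and an unknot $U$ in a ball.

An arc with both ends on one component closes up to a loop, and this loop is homologous mod $2$ to $0$ or to $p$. By \ref{I2}, the arc $v$ can therefore be deleted for $U$, and for $K_{2,s}$ when $s$ is odd.

Since $\AHI(U)=\C^2$ lies in grading $0$, the eigenspaces with $i\ne0$ are independent of $s$ and of the presence of $v$. In grading $0$, consecutive dimensions differ by at most $2$. Now apply Proposition \ref{prop: closure}.
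\end{proof}

\subsection{Braided companions}
Suppose now that $K$ is the closure of $\beta\in B_m$, with exponent sum $e$. We write $H_1(N)$ multiplicatively, with basis the meridians $t$ of $A$ and $x$ of $K$. The slope $\ell$ represents $y_\ell=t^mx^\ell$. Let $\Ga_\infty$ be the suture that is meridional on both tori.

By Morton's formula \cite{Mor},
\[
P=(1-t)\Delta(N)=\det\big(1-t\,\psi(\beta)\big),
\]
where $\psi$ is the unreduced Burau representation. In our convention, $\psi(\si_j)$ has the block $\left(\begin{smallmatrix}1-x&x\\1&0\end{smallmatrix}\right)$. The parts of $P$ of lowest and highest $t$-degree are $1$ and $-\kappa$, where $\kappa=t^mx^e$.

By \ref{S5}, we can normalize the $H_1(N)$-gradings so that the Euler characteristics for $\Ga_\ell$ and $\Ga_\infty$ are $\pm P(1-y_\ell)$ and $\pm P(1-x)$. Let $d_\ell(g)$ and $d_\infty(g)$ be the dimensions in grading $g$. These dimensions agree mod $2$ with the coefficients of the Euler characteristics. The extreme terms therefore determine the reflections in \ref{S3}:
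\begin{equation}\label{eq: symmetry}
d_\ell(g)=d_\ell(\kappa y_\ell g^{-1}),\qquad d_\infty(g)=d_\infty(\kappa xg^{-1}).
\end{equation}

Take $D$ to be a fiber of $N\to S^1$. Decomposing $(N,\Ga_\ell)$ along $D$ gives a product. By \ref{S2}, the function $d_\ell$ is supported in $t$-degrees $0,\dots,2m$, and $t$-degree $j$ corresponds to the eigenvalue $\pm(2m-2j)$. The part of $t$-degree $0$ is one-dimensional and lies at $g=1$.

\begin{lemma}\label{lem: triangles}
For all $\ell$ and $g$, each of the triples
\[
\big(d_{\ell+1}(g),\ d_\ell(g),\ d_\infty(gy_\ell^{-1})\big)\qquad\text{and}\qquad\big(d_{\ell+1}(g),\ d_\ell(gx^{-1}),\ d_\infty(g)\big)
\]
satisfies the triangle inequalities.
\end{lemma}
\begin{proof}
By \ref{S4}, there are $g_1,g_2\in H_1(N)$ such that, for every $g$, the numbers $d_{\ell+1}(g)$, $d_\ell(gg_1^{-1})$ and $d_\infty(gg_2^{-1})$ satisfy the triangle inequalities and have even sum. Since $P$ is nonzero mod $2$, we obtain
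\[
1+y_{\ell+1}=g_1(1+y_\ell)+g_2(1+x)\quad\text{in }(\Z/2)[H_1(N)].
\]
One term of $g_1(1+y_\ell)$ must cancel one term of $g_2(1+x)$. Comparing $t$-degrees shows that $(g_1,g_2)$ is $(1,y_\ell)$ or $(x,1)$. So the claim holds for one of the two triples. By \eqref{eq: symmetry}, the substitution $g\mapsto\kappa y_{\ell+1}g^{-1}$ exchanges the triples.
\end{proof}

The second triple shows that $d_\infty$ vanishes in negative $t$-degrees. It also bounds $d_\infty$ in $t$-degree $0$, and \eqref{eq: symmetry} transfers these facts to the other end. Thus $d_\infty$ is supported in $t$-degrees $0,\dots,m$, and
\begin{equation}\label{eq: ends}
d_\infty(x^a)=d_\infty(t^mx^{e+1-a})\le
\begin{cases}1&a\in\{0,1\},\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}\label{prop: middle}
We have $\dim\SHI(N,\Ga_e,D,0)\le2$.
\end{proposition}
\begin{proof}
Write $\delta_\ell(a)=d_\ell(t^mx^a)$. By Lemma \ref{lem: triangles} and \eqref{eq: ends}, we have
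\begin{align}
\delta_{\ell+1}(a)&=\delta_\ell(a)&&\text{unless }a-\ell\in\{0,1\},\label{eq: move1}\\
\delta_{\ell+1}(a)&=\delta_\ell(a-1)&&\text{unless }a-e\in\{0,1\},\label{eq: move2}
\end{align}
and in the exceptional cases the two sides differ by at most $1$.

Suppose $a>e$ and $j\ge1$. Applying \eqref{eq: move2} $j$ times and then \eqref{eq: move1} $j$ times gives
\[
\delta_e(a)=\delta_{e+j}(a+j)=\delta_e(a+j).
\]
The right side vanishes for large $j$, so $\delta_e(a)=0$. By \eqref{eq: symmetry}, we have $\delta_e(a)=\delta_e(2e-a)$, so $\delta_e$ also vanishes for $a<e$. Finally,
\[
\delta_e(e)\le\delta_{e+1}(e+1)+1\le\delta_e(e+1)+2=2.\qedhere
\]
\end{proof}

\subsection{Proofs of the main results on cables}

\begin{proof}[Proof of Theorem \ref{thm: middle}]
The first claim follows from Theorem \ref{thm: cabling} and Proposition \ref{prop: middle}.

For $0<j<m$, let $h_j$ be the total dimension of $\SHI(N,\Ga_\ell)$ in $t$-degree $j$. By Theorem \ref{thm: cabling}, it is independent of $\ell$ and equals $\dim\AHI(L,\pm(2m-2j))$. We must show that $h_j\ge k-3$.

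Suppose $m=2$, so that $K$ is the torus knot $T(2,k)$. Its Alexander polynomial has $k$ terms. By \ref{S5} and \ref{S6}, we have $\dim\SHI(N,\Ga_\infty)\ge2k$. By \eqref{eq: ends}, the $t$-degrees $0$ and $2$ contribute at most $4$. By the second triple in Lemma \ref{lem: triangles}, $t$-degree $1$ contributes at most $2h_1$. Hence $h_1\ge k-2$.

Suppose $m\ge3$. Let $P_k(t)$ be the value of $\det(1-t\,\psi(\si_1^k\si_2\cdots\si_{m-1}))$ at $x=-1$. By \ref{S5}, $h_j$ is at least the absolute value of the coefficient of $t^j$ in $P_k$. At $x=-1$, the matrix $\psi(\si_1)-1$ has rank one and square zero. Hence $P_k$ is an affine function of $k$. We have
\[
P_1=(1-t)\sum_{i=0}^{m-1}(-t)^i,\qquad P_0=(1-t)^2\sum_{i=0}^{m-2}(-t)^i,
\]
and therefore
\[
P_k=P_1+(k-1)\,t(1-t)\sum_{i=0}^{m-3}(-t)^i.
\]
For $0<j<m$, the coefficient of $t^j$ in $P_1$ is $\pm2$, and its coefficient in the second term is a nonzero multiple of $k-1$. So $h_j\ge k-3$.
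\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: unimodal}]
The case $n=1$ is \ref{I8}. For $n=2,3$, the extreme gradings are one-dimensional. By \cite[Theorem 1.3]{LXZ} applied to the annulus, the total dimension exceeds $2$. So the gradings $\pm(n-2)$ are nonzero, which proves unimodality.

Take $L$ as in Theorem \ref{thm: middle} with $k\ge9$, and write $a_i=\dim\AHI(L,i)$. For $m\ge2$, this is a closed $2m$-braid with $a_0\le4<a_2$. For $m\ge3$, we also have $a_4>4$. By \ref{I8}, the split union of $L$ with a core is then a closed $(2m+1)$-braid whose dimensions in gradings $1$ and $3$ satisfy $a_0+a_2<a_2+a_4$.

The last assertion follows because the weight spaces of a finite-dimensional $\sltwo$-module are unimodal.
\end{proof}

The next section needs the following estimate.

\begin{corollary}\label{cor: 2-braids}
For $\si_1^j\in B_2$, we have $\dim\AHI(\widehat{\si_1^j},0)\ge|j|-4$.
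\end{corollary}
\begin{proof}
Let $K$ be the core, so that $m=1$ and $K_{2,j}=\widehat{\si_1^j}$. For $\ell\ne0$, \ref{S5} shows that the exterior of $K$ in $S^3$ with slope $\ell$ has $\dim\SHI\ge|\ell|$. By \ref{S6}, we get $\dim\SHI(N,\Ga_\ell)\ge2|\ell|$. The two extreme gradings are one-dimensional, so grading $0$ has dimension at least $2|\ell|-2$.

For odd $j$, apply Theorem \ref{thm: cabling} with $2|\ell|=|j|+1$ to get the lower bound $|j|-3$. For even $j$, compare with the adjacent odd exponent of absolute value $|j|+1$, using \ref{I3}.
\end{proof}

\section{Full twists}\label{sec: twists}

Throughout this section, $n\ge3$ and $H(\beta)=\AHI(\widehat\beta,n-2)$. Let $C=\{\theta_0\}\times\partial D_1$. All skein modifications, and the sphere $\Sigma$, are placed away from the level $\theta_0$.

The $(-1)$-surgery on $C$ inserts a positive full twist. Let $Y_0$ be the $0$-surgery on $C$. For an annular link $L$, we have
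\[
(Y_0,L\cup\cK_2,u)=(S^1\times S^2,L)\,\#\,(S^1\times S^2,\cK_2,u),
\]
and $\Sigma$ is homologous to the sum $R_1+R_2$ of sphere slices of the two summands.

The curve $C$ bounds a disk in its level, so it can be deleted from the bundle set in \ref{I4} by a bundle isomorphism supported near that level. Writing $B(\beta)=I(Y_0,\widehat\beta\cup\cK_2,u)[n-2]$, we obtain an exact triangle
\begin{equation}\label{eq: twist}
H(\beta)\xrightarrow{\ \varphi\ }H(\beta\Delta^2)\xrightarrow{\ g\ }B(\beta)\longrightarrow H(\beta).
\end{equation}
There is such a triangle for each link in a skein triple. By \ref{I1}, the skein maps commute up to sign with the maps in these triangles.

\subsection{Step I: The third term}

\begin{lemma}\label{lem: vanishing}
If a meridian disk meets $L$ in $m\ge1$ points, then $I(Y_0,L\cup\cK_2,u)[i]=0$ for $i>m-2$.
\end{lemma}
\begin{proof}
Choose $R_1$ to meet $L$ in $m$ points. The case $m=1$ follows from \ref{I6}, so suppose $m\ge2$.

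Choose an arc, disjoint from $R_1\cup R_2$, from $q$ to a component of $L$ that meets $R_1$. By \ref{I3}, it suffices to prove the vanishing for the two links obtained by attaching a band along this arc.

In either link, the merged component has a subarc from $R_1$ to $R_2$ whose interior misses both spheres. Tubing along it gives a sphere in the class $R_1\pm R_2$. This sphere meets the link in $m$ points, exactly one of which lies on $p$. By Lemma \ref{lem: sphere}, its eigenvalues have absolute value at most $m-2$. The same lemma shows that $\mu(R_2)$ is nilpotent. So the same bound holds for $\mu(\Sigma)$.
\end{proof}

Suppose $\beta^+$ is obtained by inserting a letter $\si_j$ into a word for $\beta$. Let $E(\beta)$ be grading $n-2$ of the annular instanton homology of the closure with a cap and cup inserted at that place. We have an exact triangle
\begin{equation}\label{eq: skein}
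H(\beta)\xrightarrow{\ s\ }H(\beta^+)\longrightarrow E(\beta)\longrightarrow H(\beta).
\end{equation}
The third link meets a meridian disk in $n-2$ points. Lemma \ref{lem: vanishing} therefore shows that
\begin{equation}\label{eq: isos}
s:B(\beta)\to B(\beta^+)\quad\text{and}\quad\varphi:E(\beta)\to E(\beta\Delta^2)\quad\text{are isomorphisms.}
\end{equation}

We fix the $\Z/2$-grading on $\AHI(\widehat\beta)$ by declaring $\AHI(\widehat\beta,n)\cong\C$ to be even. The maps $s$ and $\varphi$ are homogeneous on all of $\AHI$. They are isomorphisms in grading $n$, by Lemmas \ref{lem: sphere} and \ref{lem: vanishing}. Hence both maps are even.

\begin{lemma}\label{lem: B}
The dimension of $B(\beta)$ is independent of $\beta$ and is at most $2$.
\end{lemma}
\begin{proof}
Any two braids are related by insertions and deletions of positive letters. So independence follows from \eqref{eq: isos}, and we may take $\beta=\si_1$.

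Let $v$ be an arc joining the first two strands. Its ends lie on one component, and the third strand is a core of the first summand. Hence $v$ is zero in the relative homology group of \ref{I2}, and we may add it to the bundle set.

Now apply \ref{I3} to the crossing. For the link with a cap and cup, the arc $v$ can be deleted again, and the $(n-2)$-eigenspace vanishes by Lemma \ref{lem: vanishing}. So $B(\si_1)$ is the $(n-2)$-eigenspace for
\[
(S^1\times S^2,\cK_n,v)\,\#\,(S^1\times S^2,\cK_2,u).
\]
This triple is obtained from the connected sum of two copies of $(S^1\times S^2,\cK_2,u)$ by doubling a strand $n-2$ times. On the latter sum, $\mu(R_1)$ and $\mu(R_2)$ are nilpotent by Lemma \ref{lem: sphere}. So its homology is isomorphic to $B(\si_1)$.

By \ref{I7}, the flat connections on that sum form a single Morse--Bott copy of $SO(3)$. Hence $\dim B(\si_1)\le\dim H_*(SO(3);\C)=2$.
\end{proof}

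\subsection{Step II: New classes survive}

\begin{lemma}\label{lem: unbounded}
We have $\dim H(\si_1\Delta^{2k})\to\infty$ as $k\to\infty$. In particular, $B(\beta)\ne0$.
\end{lemma}
\begin{proof}
Take three disjoint disks in $S^2$. Place the closure of the $2$-braid with exponent $j$ over the first disk, the closure of the $2$-braid with exponent $j'$ over the second, and $n-2$ product circles over the third. Let the bundle set consist of an arc across each $2$-braid. The triple is admissible if $j$ or $j'$ is even. Let $h(j,j')$ be the dimension of its $(n-2)$-eigenspace. The arc on a $2$-braid with odd exponent can be deleted by \ref{I2}.

The Dehn twist along $\partial D_1=\partial D_2$ can be viewed either as a full twist of the strands in $D_1$ or as a full twist of $\cK_2$. Hence
\[
h(2k,1)=\dim H(\si_1\Delta^{2k}).
\]
Viewing the second pair as $\cK_2$ instead, and using \ref{I8} and Corollary \ref{cor: 2-braids}, we get $h(2k+1,0)\ge2k-3$.

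The pairs $(2k,1)$ and $(2k,0)$ are related by a skein triangle, and so are $(2k,0)$ and $(2k+1,0)$. In each case, the third term is the top grading of $\AHI$ of the split union of a closed $(n-2)$-braid and $U$. It has dimension $2$ by \ref{I8} and \ref{I9}. Thus $h(2k,1)\ge2k-7$. The last claim follows from \eqref{eq: twist} and Lemma \ref{lem: B}.
\end{proof}

\begin{proposition}\label{prop: survive}
If $y\in H(\beta)$ is killed by a power of $\varphi$, then $y$ lies in the image of $\varphi:H(\beta\Delta^{-2})\to H(\beta)$.
\end{proposition}
\begin{proof}
Consider the graded $\C[\varphi]$-module
\[
M(\beta)=\bigoplus_{k\in\Z}H(\beta\Delta^{2k}).
\]
Let $M^{\mathrm{tor}}$ be its torsion submodule, and let $M^{\mathrm{div}}=\bigcap_j\varphi^jM$. We show that
\[
Q(\beta)=M^{\mathrm{tor}}/(M^{\mathrm{tor}}\cap M^{\mathrm{div}})
\]
is zero. We work with homogeneous elements, and signs play no role.

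First, we claim that $s$ induces an isomorphism $Q(\beta)\to Q(\beta^+)$. Sum \eqref{eq: skein} over all $k$. By \eqref{eq: isos}, $\varphi$ is invertible on the third term. Hence $\varphi$ maps $\ker s$ onto itself, and $\ker s\subset M^{\mathrm{div}}$.

A torsion element $y'\in M(\beta^+)$ maps to zero in the third term, so $y'=s(y)$ for some $y$. For large $j$, we have $\varphi^jy\in\ker s=\varphi^j\ker s$. After changing $y$ by an element of $\ker s$, we may assume that $y$ is torsion. This proves surjectivity.

Now suppose that $y$ is torsion and $s(y)$ is divisible. For each $j$, write $s(y)=\varphi^jy_j'$. Then $y_j'$ is torsion, so $y'_j=s(y_j)$ for some $y_j$. Hence $y\mp\varphi^jy_j\in\ker s\subset M^{\mathrm{div}}$ for a suitable sign. So $y$ is divisible, which proves injectivity.

Thus $Q(\beta)$ is independent of $\beta$ as a graded module. Since $M(\beta\Delta^2)$ is a shift of $M(\beta)$, the module $Q$ is isomorphic to its own shift.

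Suppose $Q\ne0$. Since $Q$ is torsion and shift invariant, it has a nonzero element killed by $\varphi$ in every degree $k$. Represent this element by $y\in H(\si_1\Delta^{2k})$. Then $y\notin M^{\mathrm{div}}$ and $\varphi y\in M^{\mathrm{div}}$. The graded pieces of $M$ are finite-dimensional, so $\varphi M^{\mathrm{div}}=M^{\mathrm{div}}$. Subtracting a divisible element from $y$ therefore gives a nonzero element of $\ker\varphi$ in degree $k$.

By \eqref{eq: twist} and Lemma \ref{lem: B}, the kernel and cokernel of $\varphi$ on $H(\si_1\Delta^{2k})$ have total dimension at most $2$. So $\dim H(\si_1\Delta^{2k})$ is non-increasing in $k$. This contradicts Lemma \ref{lem: unbounded}.
\end{proof}

\subsection{Step III: Positive braids create classes}
A braid is \emph{$\si_1$-positive} if it has a word containing $\si_1$ but not $\si_1^{-1}$. It is \emph{$\si_1$-free} if it has a word containing neither.

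\begin{proposition}\label{prop: birth}
If $\beta$ is $\si_1$-positive, then the map $g:H(\beta\Delta^2)\to B(\beta)$ is nonzero.
\end{proposition}
\begin{proof}
The map $s$ commutes with $g$ up to sign, and it is an isomorphism on $B$ by \eqref{eq: isos}. So if $g\neq0$ for $\beta$, then $g\ne0$ for $\beta^+$. We may therefore assume that
\[
\beta=w\si_1w'
\]
with $w$ and $w'$ both $\si_1$-free.

Choose a level between the end of $\beta$ and its beginning. In this level, let $\alpha$ be the obvious arc from $q$ to the first strand. Apply \ref{I3} along $\alpha$. For any braid $\beta'$, let $T(\beta')$ be the $(n-2)$-eigenspace for the link with a cap and cup. Let $T_0$ be the corresponding space in $Y_0$ for $\beta'=\beta$. The skein maps give a square that commutes up to sign:
\begin{equation}\label{eq: square}
\begin{array}{ccc}
T(\beta\Delta^2)&\xrightarrow{\ g_T\ }&T_0\\[1mm]
\big\downarrow&&\big\downarrow\rlap{$\scriptstyle\iota$}\\[1mm]
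H(\beta\Delta^2)&\xrightarrow{\ g\ }&B(\beta).
\end{array}
\end{equation}
It suffices to show that $g_T$ is surjective and $\iota$ is nonzero.

We first identify $T(\beta')$. Let $\tau(\beta')$ be the tangle with $n-1$ endpoints on each end obtained by closing up the first strand of $\beta'$. The link with a cap and cup is $\widehat{\tau(\beta')}\cup p$, and $u$ joins $p$ to $\widehat{\tau(\beta')}$.

Doubling $p$ identifies $T(\beta')$ with the $(n-1)$-eigenspace for the link $\widehat{\tau(\beta')}\cup\cK_2$. Its bundle set differs from the one defining $\THI(\tau(\beta'))$ by an arc in a slice. If necessary, double once more so that the slice contains an odd number of points of the link. Sphere excision with a product triple then removes the extra arc, by \ref{I5} and \ref{I6}. Hence
\[
T(\beta')\cong\THI(\tau(\beta')).
\]

Write $\Delta^2=J\Delta'^2$, where $J=\si_1\si_2\cdots\si_{n-1}\si_{n-1}\cdots\si_2\si_1$ and $\Delta'^2$ is the full twist on the last $n-1$ strands. Both $\beta$ and
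\[
\beta\Delta^{-2}=w(\si_1J^{-1})\Delta'^{-2}w'
\]
have words with exactly one letter $\si_1^{\pm1}$. So $\tau(\beta)$ and $\tau(\beta\Delta^{-2})$ are braids, and \ref{I9} gives
\[
\dim T(\beta\Delta^{-2})=\dim T(\beta)=1.
\]

Every component of $\tau(\beta\Delta^2)$ joins the two ends. Deleting the last $n-2$ strands of $\si_1J$ leaves $\si_1^3$, so one component of $\tau(\beta\Delta^2)$ is tied in a trefoil. Thus this tangle is not a braid, and $\dim T(\beta\Delta^2)\ne1$.

The surgery triangles for the pairs $(\beta\Delta^{-2},\beta)$ and $(\beta,\beta\Delta^2)$ have the same third term $T_0$. Indeed, in $Y_0$ a parallel copy of $C$ bounds a disk disjoint from the link. The first triangle shows that $\dim T_0\in\{0,2\}$. The second shows that $\dim T(\beta\Delta^2)$ is odd and at most $1+\dim T_0$. Therefore $\dim T_0=2$ and $\dim T(\beta\Delta^2)=3$, and $g_T$ is surjective.

Finally, consider the skein triangle along $\alpha$ in $Y_0$:
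\[
B(\beta)\longrightarrow B^+\longrightarrow T_0\xrightarrow{\ \iota\ }B(\beta).
\]
The arc $\alpha$ crosses the connected sum sphere once. So $B^+$ and $T_0$ belong to the two connected sums of $(S^1\times S^2,\widehat\beta)$ and $(S^1\times S^2,\cK_2,u)$ along the first strand and $q$, one for each orientation of $q$.

Reflecting both factors of $S^1\times S^2$ gives an orientation-preserving symmetry of the second summand that reverses $q$. Thus the two sums are diffeomorphic, by a map that preserves $[R_1]$ and negates $[R_2]$. Since $\mu(R_2)$ is nilpotent by Lemma \ref{lem: sphere}, we get $\dim B^+=\dim T_0$.

If $\iota=0$, then $B^+\to T_0$ is surjective and hence an isomorphism. This forces $B(\beta)=0$, contrary to Lemma \ref{lem: unbounded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: fdtc}]
The last assertion follows from \eqref{eq: twist} and Lemma \ref{lem: B}. For the lower bound, we may replace $\beta$ by $\beta^{-1}$ by \ref{I8}. So assume that $c(\beta)>1$, since otherwise there is nothing to prove.

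A braid with positive coefficient is $\si_1$-positive. Indeed, by Dehornoy's theorem \cite{Deh}, any other braid is $\si_1$-free or is the inverse of a $\si_1$-positive braid. All its positive powers are then smaller than $\Delta^2$ in the Dehornoy order. Since $c$ is the homogenization of the Dehornoy floor \cite{Mal}, its coefficient is at most $0$.

Set $\beta_j=\beta\Delta^{-2j}$. For $1\le j\le r$, we have $c(\beta_j)>0$. By Proposition \ref{prop: birth}, there is a $\Z/2$-homogeneous class $y_r\in H(\beta_r\Delta^2)$ with $g(y_r)\ne0$.

The braid $\beta_{j-1}$ is obtained from $\beta_j$ by inserting positive letters. Applying the corresponding maps $s$ to $y_r$, and using \eqref{eq: isos}, we obtain classes
\[
y_j\in H(\beta_j\Delta^2)=H(\beta_{j-1}),\qquad g(y_j)\ne0,\qquad1\le j\le r.
\]
Since $s$ and $\varphi$ are even, the classes $\varphi^{j-1}y_j\in H(\beta)$ all have the same parity.

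These classes are linearly independent. Otherwise, take a nontrivial relation, and let $j$ be the least index that occurs in it. The relation has the form $\varphi^{j-1}(y_j+\varphi y')=0$. By Proposition \ref{prop: survive}, the class $y_j+\varphi y'$ lies in the image of $\varphi$, and hence so does $y_j$. This contradicts $g(y_j)\ne0$, because $g\circ\varphi=0$.

Thus one parity of $H(\beta)$ has dimension at least $r$. By Lemma \ref{lem: euler}, the other has dimension at least $r-f(\beta)$. This proves the theorem.
\end{proof}

\end{document}
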